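\documentclass[11pt,twoside]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\TT}{\mathbb T}
\newcommand{\cG}{\mathcal G}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cD}{\mathcal D}
\newcommand{\cU}{\mathcal U}
\newcommand{\pa}{\partial}
\newcommand{\pb}{\overline\partial}
\newcommand{\ddb}{i\partial\overline\partial}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\diam}{diam}
\numberwithin{equation}{section}

\title{Chern--Ricci flow on collapsing complex surfaces}
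\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the Chern--Ricci flow of Gauduchon metrics on the minimal complex surfaces whose volume vanishes in finite time. We show that the conjectured Gromov--Hausdorff convergence to a circle fails on every Hopf surface. On diagonal Hopf surfaces the flow can shrink to a point from initial metrics arbitrarily close to a Vaisman metric. On all these surfaces, for every $\delta>0$, an open and dense set of initial metrics has limiting mean distance at most $\delta$.
\end{abstract}

\maketitle

\section{Introduction}

The Chern--Ricci flow deforms a Hermitian metric by minus its first Chern--Ricci form. It first appeared in the work of Gill \cite{Gi} and was developed by Tosatti and Weinkove \cite{TW1,TW2} as a substitute for the K\"ahler--Ricci flow on arbitrary compact complex manifolds. On surfaces the natural initial data are the Gauduchon metrics, and the Gromov--Hausdorff limits of the flow are expected to reflect the Kodaira classification (see the survey \cite{TW3}). This has been confirmed for several classes of immortal solutions. After normalization, elliptic bundles over curves of higher genus collapse to their base \cite{TWY}, and Inoue surfaces collapse to a circle \cite{FTWZ,AT}. For recent progress on minimal models of general type see \cite{Su}, and for left-invariant solutions see \cite{LR}.

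By \cite{TW1}, the flow on a minimal surface stops in finite time exactly on the projective plane, ruled surfaces, Hopf surfaces and surfaces of class VII with $b_2>0$, and then the volume tends to zero. We call these surfaces \emph{collapsing}. K\"ahler solutions which contract a ruling subconverge to the base curve \cite{SSW}, but little is known in the non-K\"ahler case. In \cite{TW2} Tosatti and Weinkove proved that the explicit solution issuing from the standard metric on a standard Hopf surface converges to a circle. Edwards \cite{E} then considered all diagonal Hopf surfaces, with initial data built from the Vaisman metrics of Gauduchon and Ornea \cite{GO}. He proved a uniform upper bound for the evolving metric, in support of the conjecture that the Gromov--Hausdorff limit of the flow on a Hopf surface is a round circle.

Related to our work is the analysis by Panelli and Podest\`a \cite{PP} of a different Hermitian flow on homogeneous torus bundles. They show that the induced flow on the base ignores the data on the fiber. They then read off the collapsed space from the kernel of the limit metric: when the leaves of this kernel are closed, the Gromov--Hausdorff limit is the leaf space. The Chern--Ricci flow of invariant metrics on diagonal Hopf surfaces has similar features. Here the kernel need not be integrable, as was already observed in \cite{TW2}. The point is that its brackets are governed by the $3$-form $d\om$, which the flow does not change.

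We show that, for general Gauduchon initial metrics, the conjecture is false on every Hopf surface. On a diagonal Hopf surface we determine the limit for a family of solutions depending on a complex function $f$. It is a circle when $\im f$ is constant and a point otherwise. Thus a $C^\infty$-small change of a Vaisman metric destroys the circle. We then drop all symmetry assumptions. On any collapsing surface, including non-diagonal and secondary Hopf surfaces and surfaces of class VII with $b_2>0$, we find a $W^{1,p}$-dense set of Gauduchon metrics for which no limit of the flow is a circle or a Riemann surface of positive genus. Finally, for each $\delta>0$ we find a $C^1$-open and dense set of Gauduchon metrics for which the mean distance between two points is at most $\delta$ in the limit. In this approximate sense the typical solution collapses to a point.

Three auxiliary ideas come from elsewhere. Bounding distances on average by the mass of the metric goes back to Demailly, Peternell and Schneider \cite{DPS}. The oscillation argument in Proposition \ref{generic} is an elementary case of compensated compactness \cite{Mu}. The obstruction in Proposition \ref{tubes} is modelled on the asymptotic cycles of Schwartzman \cite{Sc}.

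Section 2 recalls the basic facts on the flow and attaches to each solution a set of closed $1$-forms which controls its limits. Section 3 contains the computations on diagonal Hopf surfaces. The limits are analyzed in Section 4, where our results are stated in Proposition \ref{hopf} and Theorem \ref{Main}.

\subsection*{Notation}
A Hermitian metric is identified with its fundamental form $\om$, and its Riemannian metric is $\om(\cdot,J\cdot)$. Norms without a subscript refer to a fixed background metric $\chi$, and $\|\cdot\|$ is the $L^2$ norm. The letter $C$ denotes positive constants which may vary from line to line.

\section{Preliminaries}

Let $M$ be a compact connected complex surface. The Chern--Ricci form of a Hermitian metric $\om=ig_{j\bar l}\,dz_j\wedge d\bar z_l$ is $\rho(\om)=-\ddb\log\det(g_{j\bar l})$, and the Chern--Ricci flow is
\begin{equation}\label{flow}
\pa_t\om(t)=-\rho(\om(t)),\qquad \om(0)=\om_0 .
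\end{equation}
We denote by $\cG$ the set of smooth Gauduchon metrics, namely those with $\pa\pb\om=0$. We fix $\chi\in\cG$ whose volume form $\mu=\chi^2/2$ has total mass one. Any two Chern--Ricci forms differ by $\ddb$ of a function. Hence a solution of \eqref{flow} satisfies
\begin{equation}\label{class}
\om(t)=\om_0-t\rho(\chi)+\ddb\varphi_t,\qquad d\om(t)=d\om_0,
\end{equation}
for suitable functions $\varphi_t$, and $\cG$ is preserved.

We use two results of Tosatti and Weinkove \cite[Theorems 1.2 and 1.5]{TW1}. First, \eqref{flow} has a unique maximal solution, defined on $[0,T)$ with
\begin{equation}\label{time}
T=T(\om_0)=\sup\{t\ge0:\ \om_0-t\rho(\chi)+\ddb\psi>0\text{ for some }\psi\in C^\infty(M)\}.
\end{equation}
Second, if $M$ is a collapsing surface (minimal, and either $\C P^2$, ruled, Hopf, or of class VII with $b_2>0$), then for every $\om_0\in\cG$
\begin{equation}\label{vol}
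T<\infty,\qquad \lim_{t\to T}\Vol(M,\om(t))=0 .
\end{equation}
From now on $M$ is a collapsing surface and $\om_0\in\cG$.

Define $\tr_\chi\om$ by $\om\wedge\chi=(\tr_\chi\om)\mu$, so that $\om\le(\tr_\chi\om)\chi$. Since $\chi$ is Gauduchon, \eqref{class} gives
\begin{equation}\label{mass}
\int_M\tr_\chi\om(t)\,\mu\ \le\ R(\om_0)^2:=\int_M\om_0\wedge\chi+T(\om_0)\left|\int_M\rho(\chi)\wedge\chi\right| .
\end{equation}
By \eqref{time} the function $T$ is monotone and homogeneous of degree one. Therefore $T$ and $R$ are continuous on $\cG$ in the $C^0$ topology.

Let $\cZ$ be the Hilbert space of closed real $1$-forms with $L^2$ coefficients. Each $\eta\in\cZ$ is uniquely written as $\eta=h+du$, where $h$ is harmonic and $u\in W^{1,2}(M)$ has mean zero. We put
$$|\eta|_*:=\|h\|+\|u\|.$$
By Rellich's theorem this norm is weakly continuous on bounded subsets of $\cZ$.

Suppose that $t_j\to T$ and that $\eta_j\in\cZ$ satisfy
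\begin{equation}\label{adm}
|\eta_j|_{\om(t_j)}\le1\quad\text{almost everywhere}.
\end{equation}
Then $|\eta_j|^2\le\tr_\chi\om(t_j)$, so $\|\eta_j\|\le R(\om_0)$. We denote by $\cL(\om_0)\subset\cZ$ the set of all weak limits of such sequences, and we set
$$\Lambda(\om_0):=\sup\{|\eta|_*:\ \eta\in\cL(\om_0)\}.$$
One may think of $\cL(\om_0)$ as a weak substitute for the annihilator of the kernel of the limit metric.

Let $d_t$ be the distance of $\om(t)$. The \emph{mean distance} is
$$m(t):=\int_{M\times M}d_t(x,y)\,\mu(x)\mu(y).$$
By a \emph{limit of the flow} we mean a compact metric space which is the Gromov--Hausdorff limit of $(M,d_{t_j})$ for some sequence $t_j\to T$. We call a continuous map to $\R/\Z$ \emph{essential} if it has non-zero degree on some loop.

\begin{lemma}\label{GH}
There are $C_0,r_0>0$, depending only on $(M,\chi)$, such that:
\begin{itemize}
\item[a)] $\limsup_{t\to T}m(t)\le C_0\big(rR(\om_0)+r^{-2}\Lambda(\om_0)\big)$ for all $r\in(0,r_0]$;
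\item[b)] if a limit of the flow has an essential map to $\R/\Z$, then $\cL(\om_0)$ contains a form which is not exact;
\item[c)] if a circle of length $\ell$ is a limit of the flow, then $\ell\le C_0\Lambda(\om_0)$.
\end{itemize}
\end{lemma}

\begin{proof}
a) Let $u_{x,t}=d_t(x,\cdot)$ and let $\bar u_{x,t}$ be its mean value. The forms $du_{x_j,t_j}$ satisfy \eqref{adm} for any points $x_j$. Weak compactness therefore gives
$$\limsup_{t\to T}\ \sup_{x\in M}\|u_{x,t}-\bar u_{x,t}\|\le\Lambda(\om_0).$$
Take $r_0$ smaller than the injectivity radius of $\chi$. Let $\pi_x$ be the image, under the Riemannian exponential map of $\chi$, of the uniform probability measure on the ball of radius $r$ in $T_xM$. Its density with respect to $\mu$ is at most $Cr^{-4}$, hence
$$\bar u_{x,t}\le\int_Md_t(x,y)\,\pi_x(dy)+Cr^{-2}\|u_{x,t}-\bar u_{x,t}\|.$$
We bound $d_t(x,\exp_xv)$ by the $\om(t)$-length of the geodesic $s\mapsto\exp_x(sv)$, $0\le s\le 1$. The geodesic flow preserves the Liouville measure, so
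$$\int_M\int_Md_t(x,y)\,\pi_x(dy)\,\mu(x)\le r\int_M(\tr_\chi\om(t))^{1/2}\mu\le rR(\om_0).$$
Since $m(t)=\int_M\bar u_{x,t}\,\mu(x)$, the assertion follows.

b) Let $X$ be the limit of $(M,d_{t_j})$ and let $F:X\to\R/\Z$ be essential. By uniform approximation we may assume that $F$ is Lipschitz, with constant $L>0$. Choose maps $p_j:M\to X$ which change distances by at most $\eps_j$ and have $\eps_j$-dense image, where $\eps_j\to0$. Put $v_j=F\circ p_j$ and $r=1/(20L)$, and assume $\eps_j<r/10$. Define
$$u_j(x)=v_j(x)+\inf\big\{\langle v_j(y)-v_j(x)\rangle+2Ld_{t_j}(x,y):\ d_{t_j}(x,y)\le r\big\},$$
where $\langle\cdot\rangle$ denotes the representative in $(-1/2,1/2)$.

The expression in braces vanishes for $y=x$ and is at least $L(d_{t_j}(x,y)-\eps_j)$. So $u_j$ is within $L\eps_j$ of $v_j$, and only points with $d_{t_j}(x,y)\le\eps_j$ affect the infimum. Consequently $u_j$ is locally the infimum of a fixed family of $2L$-Lipschitz functions. Thus $u_j:M\to\R/\Z$ is $2L$-Lipschitz for $d_{t_j}$.

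Take a loop in $X$ on which $F$ has non-zero degree and divide it into arcs of diameter less than $r/10$. Choose points of $M$ whose images are $\eps_j$-close to the endpoints of the arcs, and join consecutive ones by minimizing geodesics of $\om(t_j)$. Along each geodesic $u_j$ stays within $1/10$ of the values of $F$ on the corresponding arc. So $u_j$ has the same non-zero degree on the resulting loop.

The forms $\eta_j=du_j/2L$ satisfy \eqref{adm}, and the classes $2L[\eta_j]\in H^1(M,\R)$ are integral, non-zero and bounded. Along a subsequence these classes are constant and $\eta_j$ converges weakly. We obtain $\eta\in\cL(\om_0)$ such that $2L[\eta]$ is a non-zero integral class.

c) Apply the previous argument with $L=1/\ell$. The harmonic representatives of non-zero integral classes have norm bounded below, so $|\eta|_*\ge\ell/C$.
\end{proof}

We will perturb Gauduchon metrics by the forms
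$$P(\beta):=\pb\beta+\pa\bar\beta,$$
where $\beta$ is a $(1,0)$-form. The form $P(\beta)$ is real, of type $(1,1)$ and $\pa\pb$-closed, and
\begin{equation}\label{dP}
dP(\beta)=2\re(\pa\pb\beta).
\end{equation}

\section{The computation of the tensors on Hopf surfaces}

In this section $M$ is a \emph{diagonal Hopf surface}, that is, the quotient of $\C^2\setminus\{0\}$ by the group generated by $(z_1,z_2)\mapsto(\lambda_1z_1,\lambda_2z_2)$, with $|\lambda_1|,|\lambda_2|>1$. Put $a_j=\log|\lambda_j|^2$. Following \cite{GO}, we define a smooth function $s$ on $\C^2\setminus\{0\}$ by
$$|z_1|^2e^{-a_1s}+|z_2|^2e^{-a_2s}=1 .$$
The generator of the group increases $s$ by $1$. Hence
$$\theta=\pa s,\qquad \sigma=\ddb s,\qquad V=a_1z_1\frac{\pa}{\pa z_1}+a_2z_2\frac{\pa}{\pa z_2}$$
descend to $M$. The complex flow $z_j\mapsto e^{a_jc}z_j$ of $V$ adds $2\re c$ to $s$, so $Vs=1$.

We write $A=V+\overline V$ and $B=i(V-\overline V)$. These real vector fields commute. On $M$ the flow of $B$, as well as the time $1/2$ map of $A$, is given by unitary diagonal matrices. Therefore the closure $\TT$ of the group generated by the two flows is a compact torus of biholomorphisms. It preserves $\theta$ and $\sigma$. We call a smooth function \emph{basic} if it is $\TT$-invariant. An example of a non-constant basic function is $|z_1|^2e^{-a_1s}$.

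Since $V$ is holomorphic and $Vs$ is constant, $\sigma$ is annihilated by $V$ and $\overline V$. The level set $\{s=0\}$ is the unit sphere, which is strictly pseudoconvex, and $A$ moves it onto all other level sets. Thus $\sigma$ is semipositive of rank one. Every $(1,1)$-form annihilated by $V$ and $\overline V$ is a multiple of $\sigma$. In particular, for a basic function $h$ we can define a basic function $\Delta h$ by
$$\ddb h=(\Delta h)\,\sigma .$$

Let $\nu=i\theta\wedge\bar\theta\wedge\sigma$. This volume form is the product of a positive basic function and $e^{-(a_1+a_2)s}$ times the Euclidean volume form, because the latter product descends to $M$ and is $\TT$-invariant. Hence the Chern--Ricci form determined by $\nu$ is $k_0\sigma$ for a basic function $k_0$.

We now fix a \emph{complex valued} basic function $f$ and set
\begin{equation}\label{tau}
\tau=\pa(s+f),\qquad \alpha=i\tau\wedge\bar\tau,\qquad k=1+\Delta f .
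\end{equation}
Then $\tau(A)=1$ and $\tau(B)=i$. The kernel $\cD$ of $\alpha$ is the common kernel of $\re\tau$ and $\im\tau$. It is a $\TT$-invariant distribution of complex lines, complementary to the span of $A$ and $B$.

\begin{lemma}\label{tensors}
Let $b$ be a positive basic function. Then:
\begin{itemize}
\item[a)] $d\tau=ik\sigma$, $\ \pa\pb\alpha=0$ and $d(b\sigma)=0$;
\item[b)] $\om=b\sigma+\alpha$ is a Gauduchon metric, with $\om^2=2b\nu$ and
$$\rho(\om)=(k_0-\Delta\log b)\,\sigma ;$$
\item[c)] $\int_Mk\,\nu=\int_M\nu$, and $\im k\equiv0$ if and only if $\im f$ is constant.
\end{itemize}
\end{lemma}

\begin{proof}
a) We have $\pa\tau=0$ and $d\tau=-\pa\pb(s+f)=ik\sigma$. Therefore $\pb\alpha=i\,d\tau\wedge\bar\tau$ and $\pa\pb\alpha=i\,d\tau\wedge d\bar\tau$, which is a multiple of $\sigma^2=0$. The $3$-form $db\wedge\sigma$ is annihilated by $A$ and $B$, so it vanishes.

b) The forms $\alpha$ and $\sigma$ are semipositive with complementary kernels, so $\om>0$. It is Gauduchon by a). Since $\pa f\wedge\sigma=0$, we get $\alpha\wedge\sigma=\nu$, and the two formulas follow.

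c) By a), $\int_M(\Delta f)\nu=\int_M\ddb f\wedge\alpha=0$. Moreover $(\im k)\sigma=\ddb\im f$, and pluriharmonic functions on $M$ are constant.
\end{proof}

The metrics with $f=0$ and $b$ constant are the Vaisman metrics of \cite{GO}, up to normalization. The next lemma shows that the imaginary part of $f$ decides how much of $M$ survives when $\cD$ is collapsed.

\begin{lemma}\label{integrals}
Let $\eta\in\cZ$ vanish on $\cD$. Then $\eta(B)=0$. If $\im f$ is not constant, then $\eta=0$.
\end{lemma}

\begin{proof}
The closed complex $L^2$ forms which vanish on $\cD$ form a Hilbert space on which $\TT$ acts continuously. This space is the closed span of its weight vectors. It is thus enough to consider a complex form $\eta\ne0$ whose Lie derivatives along $A$ and $B$ are $in_1\eta$ and $in_2\eta$, with $n_1,n_2\in\R$. We claim that $\eta$ is a function multiple of a non-zero closed form $c_1\re\tau+c_2\im\tau$ with constant coefficients.

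If $n_1=n_2=0$, Cartan's formula shows that $\eta(A)$ and $\eta(B)$ are constant, and the claim follows. Otherwise the same formula gives $\eta=du$, where $u$ is $\eta(A)/in_1$ or $\eta(B)/in_2$. The function $u$ has the same weight as $\eta$, so
$$du=iu\,(n_1\re\tau+n_2\im\tau).$$
It follows that $u$ is smooth and that $|u|$ is a non-zero constant. The form in brackets equals $du/iu$ and is therefore closed. This proves the claim.

By Lemma \ref{tensors} a), closedness means that $c_2\re k-c_1\im k=0$. Integrating against $\nu$ and using Lemma \ref{tensors} c), we get $c_2=0$, that is, $\eta(B)=0$. Then $c_1\neq0$, so $\im k\equiv0$ and $\im f$ is constant.
\end{proof}

\section{The analysis of the flow and its limits}

We begin with a diagonal Hopf surface and the initial metric $\om_0=b_0\sigma+\alpha$ of Lemma \ref{tensors}. By uniqueness the solution of \eqref{flow} is $\TT$-invariant. Its volume form is then a basic multiple of $\nu$, and its Chern--Ricci form is a basic multiple of $\sigma$. Hence
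\begin{equation}\label{split}
\om(t)=b(t)\sigma+\alpha,\qquad \pa_tb=\Delta\log b-k_0 .
\end{equation}
As in \cite{PP}, the transverse part of the metric evolves by itself: the equation for $b$ does not involve $f$. The function $K=-\pa_t\log b$ satisfies $\pa_tK=b^{-1}\Delta K+K^2$, so its minimum does not decrease. Since $T<\infty$, we obtain
\begin{equation}\label{upper}
\om(t)\le C\om_0,\qquad t\in[0,T).
\end{equation}

\begin{proposition}\label{hopf}
Let $M$ be a diagonal Hopf surface and let $\om_0=b_0\sigma+\alpha+\ddb\psi$ be positive, where $b_0>0$ is basic, $\alpha$ is as in \eqref{tau}, and $\psi$ is any smooth real function.
\begin{itemize}
\item[a)] If $\im f$ is not constant, then $m(t)\to0$ as $t\to T$, and no limit of the flow is a circle.
\item[b)] If $\im f$ is not constant and $\psi=0$, then $\diam(M,d_t)\to0$.
\item[c)] If $\im f$ is constant and $\psi=0$, then $(M,d_t)$ converges in the Gromov--Hausdorff sense to a circle of length $1/\sqrt2$.
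\end{itemize}
\end{proposition}

\begin{proof}
Up to $\ddb$ of a function, $\om(t)$ equals $\alpha+(b_0-tk_0)\sigma$. Both summands are $\pa\pb$-closed and have square zero. Therefore, by \eqref{vol},
$$\int_M\om(t)\wedge\alpha=\frac12\int_M\om(t)^2\longrightarrow0 .$$
The form $\alpha$ has rank one and kernel $\cD$. So for any smooth section $X$ of $\cD$ we have $|X|^2_{\om(t)}\,\mu\le C\,\om(t)\wedge\alpha$. If the forms $\eta_j$ satisfy \eqref{adm}, it follows that $\eta_j(X)\to0$ in $L^2$. Hence every element of $\cL(\om_0)$ vanishes on $\cD$.

a) Lemma \ref{integrals} gives $\cL(\om_0)=\{0\}$. We apply Lemma \ref{GH}, letting $r\to0$ in its first part.

b) By \eqref{upper} the functions $d_t$ on $M\times M$ are uniformly Lipschitz. So every sequence of times tending to $T$ has a subsequence along which $d_t$ converges uniformly to a pseudodistance $d_\infty$. For each $x$ the differential of $d_\infty(x,\cdot)$ belongs to $\cL(\om_0)=\{0\}$. As $d_\infty(x,x)=0$, we conclude that $d_\infty=0$.

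c) Let $q=s+\re f:M\to\R/\Z$, so that $\re\tau=dq/2$ and $Aq=2$. The flow of $A$ identifies each fiber of $q$ with the unit sphere, and the tangent spaces of the fibers are $\cD\oplus\R B$. Let $d_\infty$ be as in b). By Lemma \ref{integrals}, $d_\infty(x,y)$ depends only on $q(x)$ and $q(y)$. By \eqref{split} the Riemannian metric of $\om(t)$ is at least $2(\re\tau)^2=dq^2/2$, with equality in the direction of $A$. Thus $d_\infty(x,y)$ is $1/\sqrt2$ times the distance between $q(x)$ and $q(y)$ in $\R/\Z$. This limit does not depend on the subsequence, and the assertion follows.
\end{proof}

\subsection{The torsion as an obstruction}
We return to an arbitrary collapsing surface, where neither a torus action nor a smooth limit metric is available. Suppose for a moment that $\om(t)$ converges smoothly to a form $\alpha$ of rank one, and that a closed form $\eta$ vanishes on its kernel. Then $\eta\wedge\alpha=0$, and differentiating we get $\eta\wedge d\om_0=0$. The last condition involves only the initial metric, and it holds without any convergence assumption. For $\om\in\cG$ we set
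$$\cN(\om):=\{\eta\in\cZ:\ \|\eta\|\le R(\om),\ \eta\wedge d\om=0\}.$$

\begin{lemma}\label{torsion}
The following hold:
\begin{itemize}
\item[a)] $\cL(\om_0)\subset\cN(\om_0)$;
\item[b)] if $\om_n\to\om$ in the $C^1$ topology of $\cG$ and $\eta_n\in\cN(\om_n)$, then a subsequence of $\eta_n$ converges weakly to an element of $\cN(\om)$.
\end{itemize}
\end{lemma}

\begin{proof}
a) Let $\eta_j$ satisfy \eqref{adm} and converge weakly to $\eta$. We already know that $\|\eta\|\le R(\om_0)$. Let $\phi$ be a smooth function and let $dV_j$ be the volume form of $\om(t_j)$. By \eqref{class} and the Stokes theorem,
$$\left|\int_M\phi\,\eta_j\wedge d\om_0\right|=\left|\int_Md\phi\wedge\eta_j\wedge\om(t_j)\right|\le\int_M|d\phi|_{\om(t_j)}\,dV_j .$$
If $\kappa_1\le\kappa_2$ are the eigenvalues of $\om(t_j)$ with respect to $\chi$, then
$$|d\phi|^2_{\om(t_j)}\,dV_j\le\kappa_1^{-1}|d\phi|^2\,\kappa_1\kappa_2\,\mu\le|d\phi|^2\,\tr_\chi\om(t_j)\,\mu .$$
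By the Cauchy--Schwarz inequality and \eqref{mass},
$$\left|\int_M\phi\,\eta_j\wedge d\om_0\right|\le\sup|d\phi|\;R(\om_0)\,\Vol(M,\om(t_j))^{1/2}.$$
The right-hand side tends to zero by \eqref{vol}. As $\phi$ is arbitrary, $\eta\wedge d\om_0=0$.

b) This follows from the continuity of $R$ and the uniform convergence of $d\om_n$ to $d\om$.
\end{proof}

We now perturb the initial metric in two ways in order to make $\cN$ small. The first perturbation removes all cohomology from $\cN$.

\begin{proposition}\label{tubes}
Let $4<p<\infty$. Every $\om\in\cG$ is a limit in $W^{1,p}$ of metrics $\om'\in\cG$ such that all forms in $\cN(\om')$ are exact.
\end{proposition}

\begin{proof}
Choose disjoint embedded real analytic loops whose classes form a basis of $H_1(M,\R)$. We modify $\om$ in disjoint neighborhoods of these loops. Let $\Gamma$ be one of them.

The quotient of $TM|_\Gamma$ by the complex span of the tangent vector is a complex line bundle over a circle, hence trivial. So $\Gamma$ extends to a real analytic, totally real embedding of a thin cylinder $\R/\Z\times(-\delta,\delta)$. Complexifying this embedding and decreasing $\delta$, we get holomorphic coordinates $z_1=x_1+iy_1\in\C/\Z$ and $z_2=x_2+iy_2\in\C$ on a neighborhood
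$$N=\{|y_1|<\delta,\ |z_2|<\delta\}\qquad\text{of}\qquad\Gamma=\{y_1=0,\ z_2=0\}.$$

The form $\gamma=y_1\,dx_2\wedge dy_2-\om$ is $\pa\pb$-closed on the Stein manifold $N$. Hence $\pa\gamma=-\pb\Sigma$ for a $(2,0)$-form $\Sigma$. The conjugate of the vanishing of $H^{0,2}(N)$ gives $\Sigma=\pa\beta$ for a $(1,0)$-form $\beta=\beta_1dz_1+\beta_2dz_2$. Then $\pa\pb\beta=\pa\gamma$, and $dP(\beta)=d\gamma$ by \eqref{dP}. This identity is unaffected if we add complex pluriharmonic functions to $\beta_1$ and $\beta_2$.

The first order Taylor polynomial of $\beta_l$ along $\Gamma$ has the form
$$E_0(x_1)+E_1(x_1)y_1+E_2(x_1)z_2+E_3(x_1)\bar z_2 .$$
Any such expression in which $E_0,\dots,E_3$ are trigonometric polynomials is the first order Taylor polynomial of a linear combination of the pluriharmonic functions
$$y_1,\qquad e^{2\pi inz_1},\qquad e^{2\pi in\bar z_1},\qquad z_2e^{2\pi inz_1},\qquad\bar z_2e^{2\pi in\bar z_1}\qquad(n\in\Z).$$
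We may therefore choose $\beta=\beta'+\beta''$, where the first order part $\beta'$ is as small as we wish in $C^2$ and the coefficients of $\beta''$ are $O(y_1^2+|z_2|^2)$.

Let $\zeta(y_1,z_2)$ be a cut-off function, chosen in advance, with compact support in $N$ and equal to $1$ near $\Gamma$. Put
$$\zeta_r=\zeta(y_1/r,z_2/r),\qquad \tilde\beta=\zeta\beta'+\zeta_r\beta''.$$
Once $\beta$ is fixed, $\zeta_r\beta''$ stays bounded in $C^2$ as $r\to0$, and its support has volume $O(r^3)$. So we can make $\tilde\beta$ arbitrarily small in $W^{2,p}$.

Let $\om'$ be the sum of $\om$ and of the forms $P(\tilde\beta)$ associated with all the loops. It is $\pa\pb$-closed and close to $\om$ in $W^{1,p}$, hence positive because $p>4$. Since $\tilde\beta=\beta$ near $\Gamma$, on a thinner tube $N'$ of the same shape we have
$$d\om'=d\om+d\gamma=dy_1\wedge dx_2\wedge dy_2 .$$
If $\eta=h+du\in\cN(\om')$, then $\eta(\pa/\pa x_1)=0$ on $N'$. We integrate this equation over $N'$ with respect to Lebesgue measure. The term $du$ gives no contribution, and $h$ gives a positive multiple of $\int_\Gamma h$. So all periods of $h$ vanish and $\eta$ is exact.
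\end{proof}

The second perturbation is a rapidly oscillating one. It makes all elements of $\cN$ weakly small, and this property is stable.

\begin{proposition}\label{generic}
Let $e:\cG\to(0,\infty)$ be continuous in the $C^1$ topology. Then
$$\cU_e:=\{\om\in\cG:\ |\eta|_*<e(\om)\ \text{ for all }\eta\in\cN(\om)\}$$
is open and dense in $\cG$ in the $C^1$ topology.
\end{proposition}

\begin{proof}
For a smooth vector field $W$ and $\delta>0$ we put
$$\cU(W,\delta):=\left\{\om\in\cG:\ \left|\int_M\eta(W)\,\mu\right|<\delta\ \text{ for all }\eta\in\cN(\om)\right\}.$$
By Lemma \ref{torsion} b), the sets $\cU_e$ and $\cU(W,\delta)$ are open.

Any $\om\in\cG$ has a neighborhood on which $R\le R_1$ and $e\ge e_1$, for some constants $R_1,e_1>0$. The set of $\eta\in\cZ$ with $\|\eta\|\le R_1$ and $|\eta|_*\ge e_1$ is weakly compact and does not contain $0$. Hence there are finitely many fields $W_l$ and a $\delta>0$ such that each element of this set satisfies $|\int_M\eta(W_l)\mu|\ge\delta$ for some $l$. In our neighborhood $\cU_e$ then contains $\bigcap_l\cU(W_l,\delta)$. It is thus enough to prove that each $\cU(W,\delta)$ is dense.

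Fix $\om\in\cG$ and $\eps>0$, and let $\kappa>0$ be a small number to be chosen at the end. Below, the constants $C$ depend only on $M$, $\chi$ and $W$. We define a vector field $\xi$ by $d\om=\iota_\xi\mu$, so that $\eta\wedge d\om=\eta(\xi)\mu$.

Around any point $o$ there are holomorphic coordinates $z_l=x_l+iy_l$, unitary at $o$, such that $W(o)$ is a real multiple of $\pa/\pa x_2$ and $dx_1(\xi)$ vanishes at $o$. Indeed, we first choose the $x_2$-axis and then multiply $z_1$ by a suitable phase. These coordinates can be obtained from a fixed finite atlas by a compact family of affine changes. Let $X$ be the multiple of $\pa/\pa x_2$ defined by $\iota_X\mu=dx_1\wedge dy_1\wedge dy_2$. On a coordinate ball whose radius does not depend on $o$, we have
\begin{equation}\label{freeze}
|dx_1(\xi)|\le\kappa,\qquad|W-cX|\le\kappa,
\end{equation}
for a real constant $c$ with $|c|\le C$.

Choose finitely many disjoint open sets $U_a$, each contained in one of these balls, and functions $\zeta_a\in C^\infty_c(U_a)$ with
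\begin{equation}\label{cut}
0\le\zeta_a\le1,\qquad \Big\|1-\sum_a\zeta_a^2\Big\|\le\kappa .
\end{equation}
On $U_a$ we use the corresponding coordinates, field $X_a$ and constant $c_a$. For large integers $n$ we set
$$\om_n:=\om-\eps n^{-2}\sum_aP\big(c_a\zeta_a\cos(nx_1)\,dz_2\big).$$
Then $\om_n\to\om$ in $C^0$, so $\om_n\in\cG$ for large $n$ and $R(\om_n)\to R(\om)$. Moreover
\begin{equation}\label{close}
\|\om_n-\om\|_{C^1}\le C\eps+O(1/n).
\end{equation}
For a real function $\phi(x_1)$, formula \eqref{dP} gives $dP(\phi\,dz_2)=\phi''\,dx_1\wedge dy_1\wedge dy_2$. Therefore
\begin{equation}\label{shear}
d\om_n=\iota_\xi\mu+\eps\sum_ac_a\zeta_a\cos(nx_1)\,\iota_{X_a}\mu+O(1/n).
\end{equation}

Take any $\eta_n\in\cN(\om_n)$. We claim that, if $Y$ is a smooth vector field with compact support in $U_a$ and $Yx_1=0$, then
\begin{equation}\label{osc}
\lim_{n\to\infty}\int_M\cos(lnx_1)\,\eta_n(Y)\,\mu=0,\qquad l=1,2 .
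\end{equation}
Indeed, on the coordinate ball $\eta_n=du_n$ with $u_n$ bounded in $W^{1,2}$, hence relatively compact in $L^2$. Since $Yx_1=0$, the integral equals $-\int u_n\cos(lnx_1)(\operatorname{div}Y)\mu$. This tends to zero because $\cos(lnx_1)$ tends weakly to zero.

We multiply the equation $\eta_n\wedge d\om_n=0$ by $\zeta_a\cos(nx_1)$ and integrate. By \eqref{shear},
$$\eps c_a\int_M\zeta_a^2\cos^2(nx_1)\,\eta_n(X_a)\,\mu=-\int_M\zeta_a\cos(nx_1)\,\eta_n(\xi)\,\mu+O(1/n).$$
On the left we write $2\cos^2(nx_1)=1+\cos(2nx_1)$ and apply \eqref{osc} to $Y=\zeta_a^2X_a$. On the right we apply \eqref{osc} to $Y=\zeta_a(\xi-dx_1(\xi)\,\pa/\pa x_1)$ and estimate the remaining term by \eqref{freeze}. We obtain
$$\frac\eps2\left|c_a\int_M\zeta_a^2\,\eta_n(X_a)\,\mu\right|\le C\kappa\int_{U_a}|\eta_n|\,\mu+o(1).$$
By \eqref{freeze} and \eqref{cut} we have $\|W-\sum_ac_a\zeta_a^2X_a\|\le C\kappa$. Summing over the disjoint sets $U_a$, we conclude that
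$$\limsup_{n\to\infty}\left|\int_M\eta_n(W)\,\mu\right|\le C\kappa\,(1+\eps^{-1})\,R(\om).$$
We choose $\kappa$ so that the right-hand side is less than $\delta$. Since the sequence $\eta_n$ was arbitrary, $\om_n\in\cU(W,\delta)$ for all large $n$. In view of \eqref{close}, and since $\eps$ is arbitrary, $\cU(W,\delta)$ is dense.
\end{proof}

Putting these results together, we arrive at our main theorem.

\begin{theorem}\label{Main}
Let $M$ be a minimal compact complex surface which is a Hopf surface, a surface of class VII with $b_2>0$, a ruled surface or $\C P^2$. Consider the Chern--Ricci flow of Gauduchon metrics on $M$, up to its finite maximal time $T$.
\begin{itemize}
\item[i)] If $M$ is a diagonal Hopf surface, each Vaisman metric $b\sigma+i\theta\wedge\bar\theta$, with $b>0$ constant, is a $C^\infty$-limit of Gauduchon metrics whose flow converges to a point in the Gromov--Hausdorff sense.
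\item[ii)] For every $p<\infty$ there is a $W^{1,p}$-dense set of Gauduchon metrics for which no limit of the flow admits an essential map to a circle. For these metrics no limit is homeomorphic to a circle or to a Riemann surface of positive genus.
\item[iii)] For every $\delta>0$ there is a $C^1$-open and dense set of Gauduchon metrics for which
$$\limsup_{t\to T}\int_{M\times M}d_t(x,y)\,\mu(x)\mu(y)\le\delta,$$
and for which every circle that is a limit of the flow has length at most $\delta$.
\end{itemize}
In particular, on every Hopf surface there are Gauduchon metrics whose flow does not converge to a circle along any sequence of times tending to $T$.
\end{theorem}

\begin{proof}
i) Apply Proposition \ref{hopf} b) with $f=i\eps|z_1|^2e^{-a_1s}$ and let $\eps\ne0$ tend to zero.

ii) We may assume $p>4$. For the metrics of Proposition \ref{tubes}, all forms in $\cL(\om_0)$ are exact by Lemma \ref{torsion} a). The conclusion follows from Lemma \ref{GH} b).

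iii) With the constants of Lemma \ref{GH}, put
$$r(\om)=\min\Big\{r_0,\frac{\delta}{2C_0R(\om)}\Big\},\qquad e(\om)=\frac{\delta}{2C_0}\min\{1,r(\om)^2\}.$$
The set $\cU_e$ is open and dense by Proposition \ref{generic}. For $\om_0\in\cU_e$, Lemma \ref{torsion} a) gives $\Lambda(\om_0)\le e(\om_0)$. We conclude by parts a) and c) of Lemma \ref{GH}.
\end{proof}

\begin{remark}
The perturbations used for ii) and iii) have the form $P(\beta)$. Hence both density statements hold inside each Aeppli cohomology class.
\end{remark}

\begin{remark}
Part iii) bounds the mean distance and not the diameter, and its density statement is not claimed in the $C^\infty$ topology. Moreover, our obstruction vanishes for a Vaisman metric plus $\ddb\psi$, since $ds\wedge d\om_0=0$ in that case. When $\psi$ is basic the limit is a circle by Proposition \ref{hopf} c). For general $\psi$ we do not decide whether the circle survives in this special class.
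\end{remark}

\subsection{Example}
Let $M$ be a standard Hopf surface, that is, $|\lambda_1|=|\lambda_2|$. For $\eps\in\R$ put
$$\tau_\eps=\pa\left(\log|z|^2+i\eps\,\frac{|z_1|^2}{|z|^2}\right),\qquad
\om_\eps(t)=(1-2t)\,\ddb\log|z|^2+i\tau_\eps\wedge\bar\tau_\eps .$$
Up to a constant factor these metrics are of the type described in Lemma \ref{tensors}, so they are Gauduchon for $t<1/2$. Their volume forms do not depend on $\eps$ and are constant multiples of $(1-2t)|z|^{-4}$ times the Euclidean one. Hence $\rho(\om_\eps(t))=2\ddb\log|z|^2$, and $\om_\eps(t)$ solves \eqref{flow} on $[0,1/2)$.

For $\eps=0$ we recover the solution studied in \cite{TW2}. The kernel of its limit is tangent to the spheres $|z|=\mathrm{const}$, and the flow converges to a circle. For every $\eps\ne0$ the solution has the same volume form, the same Chern--Ricci form and the same existence time. By Proposition \ref{hopf} b), it converges to a point.

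\end{document}
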